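\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\im}{\operatorname{im}}

\numberwithin{equation}{section}

\begin{document}

\title[The Cohen-Macaulay property of $K$-contact manifolds]
{A short proof of the Cohen-Macaulay property of $K$-contact manifolds}
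\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goertsches, Nozawa and T\"oben proved that the closure of the Reeb flow of a compact $K$-contact manifold has Cohen-Macaulay equivariant cohomology, and that the induced transverse action is equivariantly formal. We give a short proof of both statements. Each critical level of a generic component of the contact moment map determines a linear form, which acts nilpotently on the cohomology contributed by that level and injectively on the cohomology contributed by any other. This forces all connecting homomorphisms to vanish. The proof needs no Euler class, no localization theorem, no Morse lemma or handle attachment, and no Morse theory of foliations or orbifolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The torus of a $K$-contact manifold}
Let $(M,\alpha,g)$ be a compact connected $K$-contact manifold of dimension $2n+1$. The Reeb vector field $R$ of the contact form $\alpha$ is then a Killing field of $g$, so its flow is dense in a torus $T$ of isometries preserving $\alpha$. Write $\mft$ for the Lie algebra of $T$ and $\F$ for the foliation by Reeb orbits. The quotient $\mfa=\mft/\RR R$ acts transversely on $(M,\F)$. Our subject is the main result of Goertsches-Nozawa-T\"oben (Theorems~6.5 and~6.8 of~\cite{GNT}), a contact counterpart of Proposition~5.8 of Kirwan~\cite{Kirwan}.

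\begin{thm*}[Goertsches-Nozawa-T\"oben]
$H^\bullet_T(M)$ is a Cohen-Macaulay module over $S(\mft^*)$, and the transverse action of $\mfa$ is equivariantly formal.
\end{thm*}

\noindent The terms are recalled in Definitions~\ref{def:CM} and~\ref{def:formal}. We regard $\mfa^*$ as the space of linear forms on $\mft$ that vanish on $R$. Both assertions follow from one statement, which we prove directly in Section~\ref{sec:main}.

\begin{thm*}
$H^\bullet_T(M)$ is free over the subring $S(\mfa^*)$ of $S(\mft^*)$, and it is annihilated by a product of nonzero linear forms on $\mft$.
\end{thm*}

\subsection{Earlier proofs}
In~\cite{GNT} the theorem is obtained by applying two results of Goertsches-T\"oben to a generic component $f$ of the contact moment map. The first is Theorem~7.1 of~\cite{GT2009}. Its proof builds $M$ from the negative disk bundles of $f$, by the equivariant Morse theory of Wasserman~\cite{Wasserman}. The resulting long exact sequences break up because the equivariant Euler classes of these bundles are not zero divisors, as in Section~13 of Atiyah-Bott~\cite{AB}. Depth and dimension are then followed through the short exact sequences. The second result, from~\cite{GT2010}, is an analogue for basic Morse-Bott functions on Killing foliations.

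The method was developed further by Casselmann~\cite{Casselmann} for $K$-contact manifolds, and by Lin-Wang~\cite{LW}, who carry the Morse-Bott lemma, handles and the Euler class argument over to Riemannian foliations. The classical alternative to Euler classes, which goes back to Frankel~\cite{Frankel}, combines the Morse-Bott inequalities with the opposite inequality coming from localization. Lin-Yang~\cite{LY} prove equivariant formality by symplectic Hodge theory instead. They assume the transverse hard Lefschetz property, which a $K$-contact manifold need not have.

\subsection{Separation of the critical levels}
We keep the sublevel sets of $f$ and the ordinary Thom isomorphism. What changes is the reason why the long exact sequences break up. On the critical set $B_i$ at the $i$-th critical level, the moment map has a constant value $\ell_i\in\mft^*$. In $H^\bullet_T(B_i)$ we have
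\[
\ell_i=[d\alpha],
\]
so $\ell_i$ acts nilpotently. Any other $\ell_j$ differs from $\ell_i$ by a nonzero element of $\mfa^*$, and therefore acts injectively. Hence no nonzero $S(\mft^*)$-linear map leads from the cohomology of the lower levels to that of the $i$-th level. The connecting homomorphisms thus vanish without being examined, as in Morse's lacunary principle.

The other steps are also proved here, from the textbook facts listed in Section~\ref{sec:eqcohom}. A convexity argument takes the place of the equivariant Morse lemma and handle attachment (Lemma~\ref{lem:level}). Working over $S(\mfa^*)$ removes the need for depth estimates in exact sequences and for a second, foliated Morse theory. No result of \cite{GNT}, \cite{GT2009} or~\cite{GT2010} is used. The sources of the ingredients are given in Remarks~\ref{rem:sources} and~\ref{rem:related}.

\section{Equivariant cohomology}\label{sec:eqcohom}

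Coefficients are real throughout. We identify elements of $\mft$ with their fundamental vector fields, and put
\[
r=\dim T,\qquad S=S(\mft^*),\qquad A=S(\mfa^*)\subset S,
\]
with linear forms in degree $2$. If $\ell\in\mft^*$ and $\ell(R)=1$, then $S$ is the polynomial ring $A[\ell]$. We use the following facts on $H^\bullet_T(\,\cdot\,)=H^\bullet(ET\times_T\,\cdot\,)$.

\begin{enumerate}
\item[(a)] $H^\bullet_T$ takes pairs of $T$-spaces to graded $S$-modules. It is invariant under equivariant homotopies and satisfies excision, and the long exact sequence of a pair is $S$-linear.
\item[(b)] If $E\to B$ is an oriented $T$-vector bundle of rank $\lambda$, then $H^\bullet_T(E,E-B)\cong H^{\bullet-\lambda}_T(B)$ as $S$-modules. This is the Thom isomorphism (Section~10 of Milnor-Stasheff~\cite{MS}) of the bundle $ET\times_TE\to ET\times_TB$.
\item[(c)] For a compact $T$-manifold $V$, the $S$-algebra $H^\bullet_T(V)$ is the cohomology of the Cartan complex $S\otimes\Omega(V)^T$, with differential $(d_T\omega)(Y)=d(\omega(Y))-\iota_Y(\omega(Y))$. It is a finitely generated $S$-module (see Guillemin-Sternberg~\cite{GS}).
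\end{enumerate}

For a nonzero finitely generated graded $S$-module $H$, let $\dim H$ be the Krull dimension of $S/\operatorname{Ann}H$, and let $\depth H$ be the maximal length of an $H$-regular sequence in the ideal generated by $\mft^*$. One always has $\depth H\leq\dim H$ (see Sections~1.2 and~1.5 of Bruns-Herzog~\cite{BH}).

\begin{defn}\label{def:CM}
$H$ is {\em Cohen-Macaulay} if $\depth H=\dim H$. The $T$-action on $M$ is called Cohen-Macaulay if $H^\bullet_T(M)$ is.
\end{defn}

\section{Critical levels of the contact moment map}\label{sec:levels}

The contact moment map $\Phi\colon M\to\mft^*$ is defined by $\Phi(p)(Y)=\alpha_p(Y)$. Since $T$ has only countably many subtori, we can fix $X\in\mft$ such that
\begin{equation}\label{eq:generic}
X\notin\mfh+\RR R
\end{equation}
whenever $\mfh$ is the Lie algebra of a subtorus of codimension at least two. Let $f=\alpha(X)$ be the corresponding component of $\Phi$. It is $T$-invariant.

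\begin{lemma}\label{lem:crit}
Let $c$ be a critical value of $f$, and $B$ the set of critical points in $f^{-1}(c)$.
\begin{enumerate}
\item $B$ is a compact $T$-invariant submanifold, possibly with components of different dimensions, and $\Hess f$ is nondegenerate on its normal bundle. The sum $E\to B$ of the negative eigenspaces of $\Hess f$ is orientable and of even rank.
\item There is $\ell\in\mft^*$ with $\ell(R)=1$ and $\ell(X)=c$ such that $Y=\ell(Y)R$ along $B$ for all $Y\in\mft$.
\item $H^\bullet_T(B)$ is a free graded $A$-module, and is annihilated by $\ell^{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\xi=X-cR$. Since $X$ preserves $\alpha$, we have
\[
f-c=\alpha(\xi),\qquad df=-\iota_\xi d\alpha .
\]
As $\ker d\alpha=\RR R$, it follows that $B$ is the zero set of the Killing field $\xi$. So $B$ is a compact invariant submanifold, and $T_pB$ is the kernel of the skew-symmetric endomorphism $L=(\nabla\xi)_p$. Differentiating $df$ at $p\in B$ gives
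\[
\Hess_pf(v,w)=-d\alpha(Lv,w).
\]
Thus $v$ is in the null space of the Hessian if and only if $Lv\in\RR R_p$. Because $R_p\in T_pB=(\im L)^\perp$, this means $Lv=0$, that is, $v\in T_pB$. The flow of $\xi$ preserves $g$ and $f$, so $L$ preserves $E_p$. Hence $g(L\,\cdot,\cdot)$ is a nondegenerate $2$-form on the fibers of $E$, which proves the last claim of (1).

(2) The closure of $\exp(\RR\xi)$ is a subtorus that fixes $B$ pointwise, so its Lie algebra $\mfh$ does not contain $R$. As $X\in\mfh+\RR R$, condition~\eqref{eq:generic} gives $\mft=\mfh\oplus\RR R$. Define $\ell$ by $\ell|_\mfh=0$ and $\ell(R)=1$.

(3) By (2), the Cartan complex of $B$ is
\[
A\otimes\big(\RR[\ell]\otimes\Omega(B)^T\big),\qquad d_T=1\otimes(d-\ell\,\iota_R).
\]
Its cohomology is the tensor product of $A$ with a graded vector space, hence free. On $B$ we have $d_T\alpha=d\alpha-\ell$. So $\ell=[d\alpha]$ in the ring $H^\bullet_T(B)$, and $(d\alpha)^{n+1}=0$ for degree reasons.
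\end{proof}

By (1), a small normal disk of $B$ contains no critical point other than its center. So each $B$ is open in the compact critical set of $f$, and there are only finitely many critical values $c_1<\dots<c_k$. Let $B_i$ and $\ell_i$ be the submanifold and the linear form belonging to $c_i$. With $c_{k+1}=\infty$, put
\[
M_i=\{f<c_{i+1}\},\qquad\text{so that}\qquad\emptyset=M_0\subset M_1\subset\dots\subset M_k=M.
\]
The {\em index} of a component of $B_i$ is the rank of $E$ over it.

\begin{lemma}\label{lem:level}
There is an isomorphism of $S$-modules $H^\bullet_T(B_i)\to H^\bullet_T(M_i,M_{i-1})$ which raises the degree on each component of $B_i$ by its index.
\end{lemma}

\begin{proof}
Write $c=c_i$, $B=B_i$ and $U=M_{i-1}=\{f<c\}$. Choose $b\in(c,c_{i+1})$ and let $K=\{f\leq b\}$. The flow $\varphi_t$ of $-\grad f$ is equivariant, and maps each of $K$ and $U$ into itself for $t\geq0$. Since $[b,c_{i+1})$ contains no critical value, $M_i$ deformation retracts onto $K$ along the flow lines. It therefore suffices to compute $H^\bullet_T(K,U)$.

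We first work near $B$. Split the normal bundle as $E\oplus E'$, where $E'$ is the sum of the positive eigenspaces of the Hessian. For small $\eps>0$, the exponential map identifies
\[
N_\eps=\{(x,y)\in E\oplus E'\mid |x|<\eps,\ |y|<\eps\}
\]
equivariantly with an open neighborhood of $B$ contained in $K$, on each fiber of which $f$ is strictly concave in $x$ and convex in $y$. The origin of a fiber is critical, so $f(x,0)<c\leq f(0,y)$ for all $x\neq0$ and all $y$. Hence a point $(x,y)$ of $N_\eps\cap U$ has $x\neq0$, and
\[
f(x,sy)\leq(1-s)f(x,0)+sf(x,y)<c\qquad(0\leq s\leq1).
\]
Thus shrinking $y$ deformation retracts the pair $(N_\eps,N_\eps\cap U)$ onto $(D_\eps,D_\eps-B)$, where $D_\eps=N_\eps\cap E$. Put $W_\eps=U\cup N_\eps$. By excision, restriction gives isomorphisms
\begin{equation}\label{eq:local}
H^\bullet_T(W_\eps,U)\overset{\cong}{\longrightarrow}H^\bullet_T(D_\eps,D_\eps-B)\overset{\cong}{\longleftarrow}H^\bullet_T(E,E-B).
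\end{equation}
In particular, the inclusion $(W_{\eps'},U)\subset(W_\eps,U)$ induces an isomorphism for $\eps'\leq\eps$.

Now we push $K$ into $W_\eps$. The compact sets $\varphi_t(K)$ decrease with $t$. Their intersection $Z$ contains $B$ and is invariant under the flow in both directions. Every maximum point of $f|_Z$ is therefore a critical point of $f$. So the maximum is $c$, and $Z\subset U\cup B\subset W_\eps$. By compactness, $\varphi_\tau(K)\subset W_\eps$ for some $\tau\geq0$. Since the flow fixes $B$, there is $\eps'\in(0,\eps]$ with $\varphi_t(N_{\eps'})\subset N_\eps$ for $0\leq t\leq\tau$. Consider
\[
(W_{\eps'},U)\hookrightarrow(K,U)\overset{\varphi_\tau}{\longrightarrow}(W_\eps,U)\hookrightarrow(K,U).
\]
Through the maps $\varphi_t$, the composition of the first two arrows is homotopic to the inclusion, and that of the last two to the identity. Hence $\varphi_\tau^*\colon H^\bullet_T(W_\eps,U)\to H^\bullet_T(K,U)$ is injective and surjective. Now \eqref{eq:local} and the Thom isomorphism give the lemma.
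\end{proof}

\begin{rem}\label{rem:sources}
The Morse-Bott property of $f$ is due to Banyaga-Rukimbira~\cite{BR} and Rukimbira (Lemma~1 of~\cite{Rukimbira2}). Our computation is the usual one for Hamiltonian Killing fields (compare~\cite{Frankel}), applied to $X-cR$. The statement of Lemma~\ref{lem:level} belongs to classical Morse-Bott theory (Bott~\cite{Bott}, Wasserman~\cite{Wasserman}), and the comparison of two neighborhoods by the flow follows an idea of Conley~\cite{Conley}.
\end{rem}

\section{Freeness and the Cohen-Macaulay property}\label{sec:main}

Put $Q_i=H^\bullet_T(M_i,M_{i-1})$ and $P_i=(\ell_1\cdots\ell_i)^{n+1}$, with $P_0=1$. By Lemmas~\ref{lem:crit}~(3) and~\ref{lem:level}, $Q_i$ is free over $A$ and is annihilated by $\ell_i^{n+1}$.

\begin{thm}\label{thm:free}
As a graded $A$-module, $H^\bullet_T(M)$ is isomorphic to $Q_1\oplus\dots\oplus Q_k$, and hence free. It is annihilated by $P_k$.
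\end{thm}

\begin{proof}
We claim that $\ell_j$ acts injectively on $Q_i$ for $j\neq i$. The form $a=\ell_j-\ell_i$ satisfies $a(R)=0$ and $a(X)=c_j-c_i$, so it is a nonzero element of $A$. If $q\in Q_i$ and $\ell_jq=0$, then
\[
a^{n+1}q=(-\ell_i)^{n+1}q=0.
\]
Since $Q_i$ is free over $A$, we get $q=0$, as claimed.

We now show by induction that $H^\bullet_T(M_i)$ is annihilated by $P_i$, and is isomorphic to $Q_1\oplus\dots\oplus Q_i$ over $A$. This is clear for $M_0=\emptyset$. Assume it for $i-1$, and consider the connecting homomorphism
\[
\delta\colon H^\bullet_T(M_{i-1})\longrightarrow Q_i .
\]
The polynomial $P_{i-1}$ annihilates the source and acts injectively on the target. As $\delta$ is $S$-linear, $\delta=0$. So the sequence
\[
0\longrightarrow Q_i\longrightarrow H^\bullet_T(M_i)\longrightarrow H^\bullet_T(M_{i-1})\longrightarrow0
\]
is exact. Its middle term is annihilated by $\ell_i^{n+1}P_{i-1}=P_i$, and it splits over $A$ because $H^\bullet_T(M_{i-1})$ is free.
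\end{proof}

\begin{thm}\label{thm:CM}
The $S$-module $H^\bullet_T(M)$ is Cohen-Macaulay of dimension $r-1$.
\end{thm}

\begin{proof}
A basis of $\mfa^*$ is a regular sequence on the nonzero free $A$-module $H^\bullet_T(M)$, so the depth is at least $r-1$. The annihilator contains $P_k\neq0$, so the dimension is at most $r-1$.
\end{proof}

\begin{rem}
So far we have used neither the density of the Reeb flow in $T$ nor any property of $g$ other than invariance. Theorems~\ref{thm:free} and~\ref{thm:CM} therefore hold for every torus of $\alpha$-preserving diffeomorphisms that contains the Reeb flow. This gives Corollary~6.7 of~\cite{GNT} without deforming the contact form.
\end{rem}

\begin{rem}\label{rem:related}
Showing that a homomorphism vanishes by comparing supports is an old device in equivariant cohomology. It underlies the Atiyah-Bredon sequence (see Bredon~\cite{Bredon} and Section~6 of~\cite{GT2009}), where the supports have different dimensions. Here they are the distinct hyperplanes $\ker\ell_i$.

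For a Hamiltonian action with moment map $\mu$ and fixed components $F_j$, the analogues of the $\ell_j$ are the equivariant symplectic classes $[\omega-\mu]+\mu(F_j)$. Products of these classes appear, for example, in Tolman~\cite{Tolman}, after the splitting has been obtained from Euler classes. We know of no earlier use of them to prove the splitting. Since our argument needs the $\ell_i$ to be distinct, it does not reprove Theorem~7.1 of~\cite{GT2009} for arbitrary Morse-Bott functions.
\end{rem}

\section{Equivariant basic cohomology}\label{sec:basic}

Let $V\subset M$ be a compact $T$-invariant submanifold. Let $\Omega(V,\F)$ be the complex of basic forms, that is, of forms on $V$ annihilated by $\iota_R$ and $L_R$, and let $H^\bullet(V,\F)$ be its cohomology. Basic forms are $T$-invariant because the Reeb flow is dense in $T$. So the Cartan complex of the transverse $\mfa$-action is the subcomplex
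\[
\cC=A\otimes\Omega(V,\F)\subset S\otimes\Omega(V)^T.
\]
Its cohomology is denoted by $H^\bullet_\mfa(V,\F)$.

\begin{defn}[\cite{GT2010}]\label{def:formal}
The $\mfa$-action on $(V,\F)$ is {\em equivariantly formal} if the graded $A$-modules $H^\bullet_\mfa(V,\F)$ and $A\otimes H^\bullet(V,\F)$ are isomorphic.
\end{defn}

The next lemma is standard algebra. Part (1) is Cartan's argument for locally free actions, with $\alpha$ as connection form (see~\cite{GS} and~\cite{GT2010}).

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $H^\bullet_\mfa(V,\F)\cong H^\bullet_T(V)$ as graded $A$-modules.
\item If this module is free, then it is isomorphic to $A\otimes H^\bullet(V,\F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\ell\in\mft^*$ with $\ell(R)=1$. Every invariant form can be written uniquely as $\omega_0+\alpha\wedge\omega_1$ with $\omega_0$, $\omega_1$ basic. Hence $S\otimes\Omega(V)^T=\cC[\ell]\oplus\alpha\wedge\cC[\ell]$. Put $\beta=d_T\alpha=d\alpha-\Phi$. Since $\Phi-\ell$ takes values in $\mfa^*$, we have $\beta+\ell\in\cC$, and we may take $\beta$ as the polynomial variable in place of $\ell$. Thus, as complexes,
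\[
S\otimes\Omega(V)^T=\cC\otimes\big(\Lambda(\alpha)\otimes\RR[\beta]\big).
\]
The second factor has cohomology $\RR$, because $d_T(\alpha\beta^m)=\beta^{m+1}$.

(2) Write $H=H^\bullet(\cC)$. Let $a_1,\dots,a_{r-1}$ be a basis of $\mfa^*$, and $\cC_j=\cC/(a_1,\dots,a_j)\cC$. We have exact sequences of complexes
\[
0\longrightarrow\cC_{j-1}\overset{a_j}{\longrightarrow}\cC_{j-1}\longrightarrow\cC_j\longrightarrow0 .
\]
By freeness, $a_j$ acts injectively on $H/(a_1,\dots,a_{j-1})H$. The long exact sequences then give $H^\bullet(\cC_j)=H/(a_1,\dots,a_j)H$ by induction on $j$. For $j=r-1$ this says that $H^\bullet(V,\F)=H/\mfa^*H$. Finally, $H\cong A\otimes(H/\mfa^*H)$ because $H$ is free.
\end{proof}

Theorem~\ref{thm:free} and Lemma~\ref{lem:basic} with $V=M$ give the second half of the main theorem.

\begin{thm}\label{thm:formal}
There is an isomorphism $H^\bullet_\mfa(M,\F)\cong S(\mfa^*)\otimes H^\bullet(M,\F)$ of graded $S(\mfa^*)$-modules.
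\end{thm}

\section{Consequences for the Reeb flow}

The same proof yields the results of~\cite{GNT} on basic Betti numbers. Let $C$ be the union of the closed Reeb orbits. Then $C=B_1\cup\dots\cup B_k$. Indeed, by Lemma~\ref{lem:crit}~(2) the $T$-orbits in $B_i$ are circles tangent to $R$. Conversely, a closed Reeb orbit is $T$-invariant, so along it $X$ is a multiple of $R$ and $df=-\iota_Xd\alpha$ vanishes.

\begin{cor}[\cite{GNT}]
We have
\[
H^\bullet(M,\F)\cong\bigoplus_BH^{\bullet-\lambda_B}(B,\F),
\]
where $B$ ranges over the components of $C$ and $\lambda_B$ denotes the index of $B$. If the closed Reeb orbits are isolated, then $H^{\odd}(M,\F)=0$ and there are exactly $\dim H^\bullet(M,\F)$ of them. If in addition $n\geq1$, then $H^1(M)=0$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:free} and Lemma~\ref{lem:level} give an isomorphism of free graded $A$-modules $H^\bullet_T(M)\cong\bigoplus_BH^{\bullet-\lambda_B}_T(B)$. Reduce it modulo $\mfa^*$ and apply Lemma~\ref{lem:basic} to obtain the first claim. The second follows because each $\lambda_B$ is even, and $H^\bullet(B,\F)=\RR$ for a single orbit $B$.

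For the last claim, represent a class in $H^1(M)$ by a closed invariant form $\theta$. Then $\theta(R)$ is constant, and Stokes' theorem gives
\[
\theta(R)\int_M\alpha\wedge(d\alpha)^n=\int_M\theta\wedge(d\alpha)^n=0 .
\]
So $\theta$ is basic, and it is exact because $H^1(M,\F)=0$.
\end{proof}

\noindent The vanishing of $H^1(M)$ goes back to Theorem~2 of Rukimbira~\cite{Rukimbira}.

\end{document}
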